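# Separating cooperation from corruption: confidential reshuffling and organizational design

Claude

*Autonomous unpublished manuscript*

**Abstract.** A team that lasts long enough to cooperate in socially valuable games may also collude in harmful ones. Bendor, Bolte, Immorlica and Jackson show that reshuffling teams cannot separate the two when defection is at least as tempting in the good game as in the bad one. We show that this barrier depends on reshuffling being public. Our designer observes neither games nor actions, but can give each member a confidential notice about the team's future. For any team size and any finite set of games, we characterize when she can come arbitrarily close to full cooperation in good games and none in bad ones, against the team's best symmetric equilibrium. Under explicit further conditions, the separation survives asymmetric equilibria, mixed strategies and side payments.

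## 1 Introduction

Organizations keep people together so that they come to rely on one another, and break up teams so that they do not collude. The two aims conflict because one asset supports both kinds of behavior: the value that members place on their future together. Police officers who expect a long partnership will back each other up. For the same reason, they will keep quiet about each other's bribes.

Bendor, Bolte, Immorlica and Jackson (2026), henceforth BBIJ, make this conflict precise. A team faces a random stream of "good" and "bad" prisoners' dilemmas and plays the equilibrium that is best for its members. A designer chooses how often to reshuffle it. The team can cooperate in a game whenever its future is worth at least the temptation to defect in that game. So if shirking in the good game is at least as tempting as breaking ranks in the bad one, every team that cooperates also colludes. This case is a natural one for police and soldiers, since backing up a partner is dangerous. When both games arise in the same job, corruption appears to be the price of teamwork.

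We show that this price can often be avoided. We give the designer one more instrument. In each period she can send each member a confidential notice that is correlated with the team's fate. Notices carry no money, and the whole team learns them once the period is over. The designer observes neither games nor actions, and the team still selects the equilibrium.

With confidential notices, a member may be unsure how many teammates will cooperate. What matters is then his loss from cooperating alongside each possible number of them. Theorem 1 shows that, apart from a knife-edge case, the designer can approach the first best against the team's best symmetric equilibrium if and only if three conditions hold:

1. For each good game and each bad game, there is some belief about teammates under which cooperating in the good game costs less than cooperating in the bad one, and less than a permanent team is worth.
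2. The good games alone generate enough future value to deter shirking in them.
3. The temptation in each good game is below the average loss in each bad game.

The second condition is inherited from BBIJ. The first and third replace their comparison of temptations and are much weaker. The temptation to betray a corrupt partner can be arbitrarily small, provided that it is costly enough to be the one betrayed.

The design has three parts. A *ladder* of notices spreads any refusal to cooperate from a few members to almost all of them. A *filter* ensures that such a refusal starts in every bad game and in no good game. A distant *deadline* stops the team from financing today's corruption with the prospect of tomorrow's.

We then let teams treat their members unequally. Theorem 2 shows that the design withstands all equilibria, including those with side payments, under a stronger version of the third condition. Theorem 3 gives an exact answer for patient two-person teams whose loss from cooperating alone in the good game is more than twice the temptation. In the case that BBIJ find intractable for reshuffling, corruption can be removed precisely when cooperating alone costs more in the bad game than in the good one.

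**The Relationship to the Literature.** BBIJ is the closest paper, and formalizes a trade-off raised by Tirole (1988). Its remedies for the case above are to move the games into different tasks or to change payoffs. We hold both tasks and payoffs fixed.

Contagion through higher-order beliefs goes back to Rubinstein (1989), Carlsson and van Damme (1993), and Kajii and Morris (1997). Our ladder is a version of the construction in Oyama and Takahashi (2020) and Morris, Oyama and Takahashi (2024). Our average loss is the loss under the Laplacian belief of Morris and Shin (2003), and the proof that condition 3 is necessary adapts the potential argument of Ui (2001). That literature treats one static game with given payoffs. Here a single information structure must destroy cooperation in some games and preserve it in others, and the uncertain payoff is a continuation value that the team itself determines. The filter, which makes the contagion selective, is to our knowledge new.

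Chassang (2010), Chassang and Takahashi (2011), Blonski, Ockenfels and Spagnolo (2011), and Maor and Solan (2015) study how strategic uncertainty limits cooperation in dynamic games, without a designer. Spagnolo (2004) points out that leniency programs make collusion riskier. Ortner and Chassang (2018) and von Negenborn and Pollrich (2020) obstruct collusion with privately known rewards. Halac, Lipnowski and Rappoport (2021) and Ichihashi, Li and Zou (2026) use confidential contracts or assignments to secure effort. The idea that a scheduled future intervention can unravel collusion appears in Frezal (2006).

## 2 The Model

A team has $n\ge2$ members, who discount the future by $\delta\in(0,1)$. There is a finite set of games, divided into nonempty sets $\mathcal G$ of good games and $\mathcal B$ of bad games. At most one game arrives in each period. Game $g$ does so with probability $p_g>0$, independently of everything else. Payoffs are zero if no game arrives.

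In a game, each member either cooperates ($C$) or does not ($N$). He earns $\pi_g(a,k)$ from action $a$ when $k$ teammates cooperate. Define the *benefit*, *loss* and *temptation* by
$$c_g=\pi_g(C,n-1),\qquad \ell_g(k)=\pi_g(N,k)-\pi_g(C,k),\qquad d_g=\ell_g(n-1).$$

**Properties.** In every game $g$:

1. $\pi_g(N,k)\ge\pi_g(N,0)=0$ for all $k$.
2. $c_g>0$, and the members' total payoff is at most zero unless all of them cooperate.
3. $\ell_g(0)\ge\ell_g(1)\ge\dots\ge\ell_g(n-1)>0$.

After a normalization, BBIJ's assumptions imply Properties 1 and 2, and also Property 3 when $n=2$. For larger teams they require only that the loss be positive and smallest at $k=n-1$. With two members the game is:

|       | $C$ | $N$ |
|---|---|---|
| $C$ | $c_g,\ c_g$ | $-\ell_g(0),\ c_g+d_g$ |
| $N$ | $c_g+d_g,\ -\ell_g(0)$ | $0,\ 0$ |

A *belief* is a distribution $\beta$ on $\{0,\dots,n-1\}$. We write
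$$\ell_g(\beta)=\sum_k\beta_k\ell_g(k),\qquad \bar\ell_g=\frac1n\sum_k\ell_g(k),\qquad d_{\mathcal G}=\max_{G\in\mathcal G}d_G .$$
Throughout, a permanent team could sustain cooperation in every game:
$$\max_g d_g<\bar w:=\frac{\delta}{1-\delta}\sum_gp_gc_g. \tag{1}$$

### 2.1 Designs

A *design* consists of countably many *stages*, one of which is assigned to new teams. Each stage specifies a lottery with finite support over *states* $\omega=(m_1,\dots,m_n,z')$. Here $m_i$ is member $i$'s notice, and $z'$ is either the next stage or the outcome "reshuffled." Lotteries are anonymous, meaning that they are invariant under permutations of the members. A period runs as follows.

1. The state is drawn, and each member sees only his own notice.
2. The members see which game has arrived, if any, and act simultaneously.
3. The members learn the actions and the state, and the team moves to $z'$.

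A stage can record all earlier states, so this covers arbitrary history-dependent rules. A design is *public* if all members always receive the same notice. A constant reshuffling rate is a public design with one stage and one notice.

As in BBIJ, reshuffled workers join strangers, and their later payoffs do not depend on their earlier conduct. We normalize those payoffs to zero. Designs must give teams a finite expected lifetime.

### 2.2 Cooperation

The designer wants *optimal cooperation*: everyone cooperates in good games and nobody does in bad ones. Call a period a *miss* if play departs from this. The *miss rate* is the expected number of misses in a team's life divided by its expected lifetime. It is the steady-state share of misses when reshuffled teams are replaced by new ones. Similarly, $f_g$ denotes the steady-state share of arrivals of $g$ in which all members cooperate.

Optimal cooperation is *approachable* if, for every $\eta>0$, there is a design under which every player-optimal equilibrium has a miss rate below $\eta$. When cooperation has positive social value in good games and negative social value in bad ones, such designs approach the first-best social value.

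### 2.3 Player-Optimal Equilibria

Each period begins a proper subgame, and "equilibrium" means subgame-perfect equilibrium. Strategies are pure unless we say otherwise. An equilibrium is *player-optimal* in a class if it maximizes the members' total payoff in that class. With pure or mixed strategies, a maximizer exists by compactness in the product topology.

Our main class consists of the *symmetric* equilibria, in which all members use the same map from the public history, the current game and their own notice to an action. By anonymity, all members then have the same payoff at the start of every period. This is the selection of Rotemberg and Saloner (1986) and Athey, Bagwell and Sanchirico (2004). Section 4 removes the restriction.

A member's *stake* is $\delta$ times his payoff from the next period on. The first lemma is the usual logic of optimal punishments (Abreu, 1988).

**Lemma 1.**

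*(a) In any equilibrium, pure or mixed, all continuation payoffs are nonnegative. A member cooperates with positive probability only if, conditional on his notice, his expected loss is at most his expected stake from cooperating.*

*(b) Prescribe a current action for every member, game and notice. Prescribe also a continuation equilibrium for every state and every game, or absence of a game. If each prescribed cooperation satisfies the inequality in (a), then the prescription, with permanent non-cooperation after any deviation, is an equilibrium.*

Proofs are collected in the Appendix.

Let $y(z)$ be the highest symmetric equilibrium payoff from stage $z$, with $y=0$ after reshuffling, and let $w=\delta y(z')$. For a set $A$ of notices, let $n_A$ be the number of members whose notice is in $A$. Call $A$ *enforceable* in game $g$ at a stage if
$$E\big[\,w-\ell_g(n_A-1)\mid m_i=m\,\big]\ge0\quad\text{for every }m\in A.$$

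**Lemma 2.** *In a best symmetric equilibrium, at every history on the path, stakes equal $w$. The set of notices on which members cooperate in game $g$ is enforceable in $g$, and it maximizes the expected stage payoff among such sets.*

## 3 How Cooperation Depends on Confidentiality

The barrier identified by BBIJ applies to all public designs, however elaborate.

**Observation 1.** *Under a public design, the best symmetric equilibrium has $f_B\ge f_G$ whenever $d_B\le d_G$.*

Confidential notices can break it.

**Example 1.** Let $n=2$, $\delta=0.9$ and $p_G=p_B=1/2$, with
$$c_G=2,\quad d_G=2,\quad \ell_G(0)=5,\qquad c_B=1,\quad d_B=1,\quad \ell_B(0)=27.$$
Since $d_B<d_G$, every public design produces at least as much corruption as good cooperation.

Suppose instead that in each period the designer draws $b$ uniformly from $\{0,\dots,49\}$. She gives notice $b$ to a randomly chosen member and notice $b+1$ to the other, and she reshuffles the team if and only if $b=0$.

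A holder of notice 0 knows that the team is ending and never cooperates. Any other member assigns probability at least $1/2$ to his partner holding the next lower notice. If that notice never cooperates in the bad game, his expected loss there is at least $(27+1)/2=14$. No symmetric equilibrium offers a stake above $\bar w=13.5$. By induction, nobody ever cooperates in the bad game.

Now let everyone except the holder of notice 0 cooperate in the good game. Each member earns $0.975$ per period in expectation, so the stake in a surviving team is $0.9\times0.975/(1-0.9\times0.98)\approx7.44$. The holder of notice 1 expects half of this, which exceeds his expected loss of $(5+2)/2=3.5$. Holders of higher notices lose only 2. This is therefore an equilibrium, and it is the best symmetric one. The team cooperates in 98% of good games and in no bad game.

The example relies on a very large $\ell_B(0)$. Our main result says exactly what is needed.

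**Theorem 1.** *Suppose that teams play their best symmetric equilibrium and that $d_{\mathcal G}\neq\bar\ell_B$ for every bad game $B$. Optimal cooperation is approachable if and only if all of the following hold:*

1. *For each good game $G$ and bad game $B$, some belief $\beta$ satisfies $\ell_G(\beta)<\min\{\ell_B(\beta),\bar w\}$.*
2. *$d_{\mathcal G}\le\frac{\delta}{1-\delta}\sum_{G\in\mathcal G}p_Gc_G$.*
3. *$d_{\mathcal G}<\bar\ell_B$ for each bad game $B$.*

*If condition 1 or 3 fails, there are a good game $G$, a bad game $B$ and a constant $K$ such that $1-f_B\le K(1-f_G)$ under every design.*

Thus, when condition 1 or 3 fails, nearly complete good cooperation brings nearly complete corruption in some bad game.

Condition 1 provides the filter. Take a member with belief $\beta$ and a stake between $\ell_G(\beta)$ and $\ell_B(\beta)$. He is willing to cooperate in $G$, but no equilibrium makes him cooperate in $B$. Notice 1 plays this role in the example. Such members may be expensive to create, since they need unreliable teammates and large stakes. But they can be arbitrarily rare.

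Condition 3 provides the ladder. A typical member receives a number and does not know how it ranks among his teammates' numbers. If all lower numbers refuse to cooperate, his expected loss is at least $\bar\ell_B$. The designer keeps his stake just above $d_{\mathcal G}$, so the refusal climbs the ladder. A refusal in a good game could climb it too, but the filter prevents one from starting.

Stakes are endogenous, however. A team that expects future corruption has a larger stake, which may be enough to withstand the ladder. The designer therefore sets a deadline. Teams that reach it enter a lottery between reshuffling and a "veteran" stage in which corruption is tolerated. The odds fix the stake at the deadline, and backward induction then controls it at all earlier dates. Veteran teams make up a vanishing share of the organization.

Some approximation is unavoidable when $d_B\le d_G$. If every notice cooperates in $G$, then the set of all notices is enforceable in $B$ as well.

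The theorem is simplest for patient teams. Say that $B$ is *easier* than $G$ if $\ell_B(k)\le\ell_G(k)$ for all $k$. Call teams *patient* if $\ell_{G}(0)\le\frac{\delta}{1-\delta}\sum_{G'\in\mathcal G}p_{G'}c_{G'}$ for every good game $G$. Then condition 2 holds and the bound $\bar w$ in condition 1 is slack, which gives the following.

**Corollary 1.** *Suppose that teams are patient and play their best symmetric equilibrium, and that condition 3 holds. Optimal cooperation is approachable if and only if no bad game is easier than a good game.*

Public designs rank games by a single number, the temptation, and a team cooperates in all games up to some rank. Confidential designs replace this ranking with a partial order. Subject to condition 3, one number of cooperating teammates at which the good game is cheaper suffices to separate a pair of games, however small the difference.

## 4 Teams That Treat Their Members Unequally

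A team might resist the ladder by promising an unusually large stake to whichever member is most exposed. It could do so by letting him free-ride later, or by paying him. Define
$$\chi=\min\Big\{n,\ \max_{g,a,k}\frac{\pi_g(a,k)}{c_g}\Big\}.$$
For two members, $\chi=\min\{2,\,1+\max_g d_g/c_g\}$. By *side payments* we mean voluntary transfers, observed by the team, at the start of each period before notices are sent.

**Theorem 2.** *Suppose that teams choose among all equilibria, symmetric or not.*

*(i) If conditions 1 and 2 hold and $\chi d_{\mathcal G}<\bar\ell_B$ for every bad game $B$, then optimal cooperation is approachable. This remains true if mixed strategies are allowed. With $n$ in place of $\chi$, it remains true if side payments are allowed as well.*

*(ii) If some bad game is easier than some good game, then optimal cooperation is not approachable.*

So Corollary 1 holds without any symmetry restriction whenever $\chi d_{\mathcal G}<\min_B\bar\ell_B$. For pairs, a more careful choice of the deadline removes the factor $\chi$.

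**Theorem 3.** *Consider patient two-person teams that face one good and one bad game and choose among all equilibria. Suppose that $d_B\le d_G$ and $\ell_G(0)>2d_G$. Optimal cooperation is approachable if and only if $\ell_B(0)>\ell_G(0)$. The "if" part also holds with mixed strategies.*

BBIJ assume that $\ell_G(0)>c_G+d_G$, so the requirement $\ell_G(0)>2d_G$ is automatic in their model when $c_G\ge d_G$.

**Continuation of Example 1.** Theorem 3 applies to these payoffs. Keeping the other parameters fixed, the value $\ell_B(0)=27$ can be replaced by any number above 5, and by no number at or below 5.

## 5 Concluding Remarks

Whether corruption is a necessary price of teamwork depends on what members know about their future together. When they share the same information, the answer turns on the temptation to defect from a cooperating team. When they do not, it also turns on the cost of being let down.

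This changes which policies are useful. Consider a penalty on a member who goes along with corruption when nobody else does. Such a penalty raises $\ell_B(0)$. It has no effect on the best symmetric equilibrium of a public design, where that event never occurs. With confidential notices, a large enough penalty in each bad game secures condition 1 and every version of condition 3. Condition 2 is then the only remaining obstacle, even for teams that can make side payments.

## 6 Variants and Limits

**Communication.** Members cannot compare notices before they act. If they could show them to one another, the design would in effect be public. We do not treat unverifiable talk at that point in the period.

**Longer secrets.** Our impossibility results concern notices that become known at the end of the period. A designer who can keep secrets for longer can still use our designs, and she may be able to do more.

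**Remaining cases.** We leave open the knife-edge $d_{\mathcal G}=\bar\ell_B$ and the second-best value when optimal cooperation is not approachable. For asymmetric equilibria outside Theorem 3, a gap remains between the two parts of Theorem 2. The impossibility results are proved for pure strategies only.

## Appendix: Proofs

Throughout, $R$ bounds the difference between any two stage payoffs, and
$$U=\sum_gp_gc_g,\qquad u=\sum_{G\in\mathcal G}p_Gc_G.$$

### Proof of Lemma 1

By Property 1, a member guarantees himself zero by always choosing $N$ and paying nothing. Switching from $C$ to $N$ raises his stage payoff by his loss and leaves a nonnegative stake. This proves (a).

For (b), permanent non-cooperation is an equilibrium with payoff zero. Every deviation is detected, because the state is disclosed. A deviation from $C$ saves the loss and forfeits the stake. A deviation from $N$ incurs the loss and also forfeits the stake. Neither is profitable. ∎

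### Proof of Lemma 2

Stakes in a symmetric equilibrium are at most $w$, so by Lemma 1(a) it uses enforceable sets. By Lemma 1(b), any enforceable sets can be combined with the best symmetric continuations. Hence $y(z)$ equals $E[w]$ plus the $p_g$-weighted sum of the highest stage payoffs from enforceable sets. A best equilibrium must attain each term. In particular, its continuations on the path are again best equilibria, and the claim follows by induction. ∎

### Proof of Observation 1

Under a public design, $A$ is enforceable in $g$ if and only if $E[w\mid m]\ge d_g$ for all $m\in A$. Each notice in $A$ adds a positive amount to the stage payoff. By Lemma 2, the team cooperates in $g$ on exactly those notices with $E[w\mid m]\ge d_g$. ∎

### Proof of Theorem 1: necessity

Fix a design and a best symmetric equilibrium. At a history on the path, let $\gamma_g$ be the probability that all members cooperate if $g$ arrives, and let $A_g$ be the set of notices on which they cooperate. Then $f_g$ is the average of $\gamma_g$ over the team's life.

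Suppose there are $G$, $B$ and a constant $K_1$, independent of the design, such that at each such history some set $A$ is enforceable in $B$ and satisfies
$$\Pr(n_A<n)\le K_1(1-\gamma_G). \tag{2}$$
This set yields a stage payoff of at least $c_B-RK_1(1-\gamma_G)$ in $B$. By Property 2, the set $A_B$ yields at most $c_B\gamma_B$. Lemma 2 then gives $1-\gamma_B\le(RK_1/c_B)(1-\gamma_G)$. Averaging gives $1-f_B\le K(1-f_G)$. The miss rate is at least $p_G(1-f_G)+p_Bf_B$, so it is bounded away from zero. We establish (2) when condition 1 or 3 fails.

*Condition 1 fails for $(G,B)$.* Then every belief with $\ell_G(\beta)\le\bar w$ satisfies $\ell_B(\beta)\le\ell_G(\beta)$. Otherwise, since $d_G<\bar w$, shifting a little weight to $k=n-1$ would give a belief satisfying condition 1.

By Property 2, $w\le\bar w$. So each holder of a notice in $A_G$ has a belief with $\ell_G(\beta)\le\bar w$. It follows that $A_G$ is enforceable in $B$, and (2) holds with $K_1=1$.

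*Condition 3 fails.* Take $G$ and $B$ with $d_G=d_{\mathcal G}>\bar\ell_B$. Every $m\in A_G$ has $E[w\mid m_i=m]\ge d_G$. Define
$$\phi(j)=\sum_{k=0}^{j-1}\big(d_G-\ell_B(k)\big),\qquad \Phi(A)=E\big[\phi(n_A)\big].$$
By Property 3, $\phi$ is convex, with $\phi(0)=0$ and $\phi(n)=n(d_G-\bar\ell_B)>0$. Hence $\phi(j)\le\phi(n)-\phi(n)/n$ for all $j<n$.

Let $A$ maximize $\Phi$ among subsets of $A_G$, and take $m\in A$. In a state where $j\ge1$ members hold $m$, convexity gives
$$\phi(n_A)-\phi(n_A-j)\le j\big(d_G-\ell_B(n_A-1)\big).$$
Taking expectations and using anonymity,
$$0\le\Phi(A)-\Phi(A\setminus\{m\})\le n\Pr(m_i=m)\,E\big[d_G-\ell_B(n_A-1)\mid m_i=m\big].$$
So $A$ is enforceable in $B$. With $K_2=\phi(n)-\min_j\phi(j)$, we also have
$$\phi(n)-K_2(1-\gamma_G)\le\Phi(A_G)\le\Phi(A)\le\phi(n)-\frac{\phi(n)}{n}\Pr(n_A<n),$$
which gives (2).

*Condition 2 is necessary.* Take $G$ with $d_G=d_{\mathcal G}$. At each history on the path, with current stage $z$,
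$$d_G\gamma_G\le E[w],\qquad y(z)\le\sum_gp_gc_g\gamma_g+E[w].$$
Let $W$ and $Y$ be the averages of $w$ and $y$ over the team's life. In each period, $w$ is $\delta$ times the next period's $y$, and $y\ge0$. Hence
$$W\le\delta Y\le\delta\Big(\sum_gp_gc_gf_g+W\Big),$$
and therefore
$$d_Gf_G\le W\le\frac{\delta}{1-\delta}\sum_gp_gc_gf_g .$$
Letting the miss rate tend to zero yields condition 2. ∎

### Proof of Theorem 1 (sufficiency) and Theorem 2(i)

Fix the class of equilibria. All equilibria below belong to it. Set $\chi=1$ for the symmetric class and $\chi=n$ if there are side payments. In every case we assume conditions 1 and 2 and that $\chi d_{\mathcal G}<\min_B\bar\ell_B$.

Define the *score* of a payoff vector as its average in the symmetric class. In the other classes, define it as the sum if $\chi=n$ and the maximum if $\chi<n$. The score has three features:

- It is convex and positively homogeneous, and side payments do not change it.
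- Every vector of stage payoffs in $g$ has score at most $\chi c_g$.
- No member's equilibrium payoff exceeds the score of the equilibrium payoff vector.

Let $Z(z)$ be the supremum of the scores of equilibria from stage $z$.

**Step 1: the veteran stage.** For each pair $(G,B)$, fix a belief $\beta_{GB}$ as in condition 1. Stage $z^*$ has a single notice. It returns to $z^*$ with probability $s^*<1$ and otherwise reshuffles the team. Put $y^*=U/(1-\delta s^*)$.

As $s^*\to1$, $\delta s^*y^*\to\bar w$. By (1) and condition 1, we can fix $s^*$ so that $\delta s^*y^*$ exceeds every $d_g$ and every $\ell_G(\beta_{GB})$. Cooperation in all games is then an equilibrium at $z^*$, and it pays each member $y^*$. No equilibrium there has a higher average payoff, and $Z(z^*)\le\chi y^*$.

Let $\hat y\ge y^*$ be the supremum of a given member's equilibrium payoffs at $z^*$. It is the same for all members. For $x\le\delta y^*$, to *offer a member the stake $x$* is to move the team to $z^*$ with probability $x/(\delta\hat y)$ and otherwise reshuffle it. His expected stake is then at most $x$ in every equilibrium. A suitable continuation equilibrium brings it arbitrarily close to $x$.

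**Step 2: the filter.** We define a finite list of notices, each with a *home lottery* over states. Members are always selected uniformly at random. Order the good games so that $d_{G_1}\le\dots\le d_{G_J}$, and list the bad games as $B_1,\dots,B_I$.

- *Notice $D$.* All members receive $D$, and the team is reshuffled.
- *Notice $H$.* All members receive $H$, and the team moves to $z^*$.
- *Notices $F_{B,j}$, for each bad game $B$ and $j=1,\dots,J$.* Put $F_{B,0}=D$ and $\beta=\beta_{G_jB}$. One member receives $F_{B,j}$, and $k$ is drawn from $\beta$. Of the other members, $k$ receive $H$ and the rest receive $F_{B,j-1}$. The holder of $F_{B,j}$ is offered a stake $x$ with
$$\ell_{G_j}(\beta)<x<\min\{\ell_B(\beta),\delta y^*\}. \tag{3}$$
- *Notices $S_r$, for $r=2,\dots,I$.* Put $S_1=F_{B_1,J}$. One member receives $S_r$, and $k$ is drawn uniformly from $\{0,\dots,n-1\}$. Of the other members, $k$ receive $S_{r-1}$ and the rest receive $F_{B_r,J}$. The holder of $S_r$ is offered a stake $x$ with
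$$d_{\mathcal G}<x<\min\{\min_B\bar\ell_B,\ \delta y^*\}. \tag{4}$$

Write $S=S_I$, and list these notices in order of definition as $t_0=D,\ t_1=H,\ \dots,\ t_Q=S$. The home lottery of $t_q$ uses only $t_q$ and earlier notices.

**Step 3: the ladder.** For $\varepsilon\in(0,1)$, let $M=\lceil\varepsilon^{-(Q+2)}\rceil$. The *ladder lottery* draws $b$ uniformly from $\{0,\dots,M-1\}$ and hands out the numbers $b+1,\dots,b+n$ in uniformly random order. Every number below $n$ is replaced by the notice $S$. The next stage is drawn independently of the notices, as specified in Step 4.

A *confidential stage* runs the home lottery of $t_q$ with probability proportional to $\varepsilon^q$, and the ladder with probability proportional to $M\varepsilon^{Q+1}$. The disclosed state reveals which lottery was run.

As $\varepsilon\to0$, the probability of the ladder tends to one, because $M\varepsilon^{Q+1}\ge1/\varepsilon$. Also, a holder of $t_q$ assigns probability tending to one to the home lottery of $t_q$. Indeed, $t_q$ otherwise appears only in later home lotteries or, in the case of $S$, in ladder states of total weight at most $(n-1)\varepsilon^{Q+1}$.

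Losses and equilibrium stakes are uniformly bounded. So for small $\varepsilon$, each of the finitely many strict inequalities used below at a home lottery also holds conditional on the notice.

*Claim A. In every equilibrium, a holder of $S$ never cooperates in a bad game.*

A holder of $D$ has stake zero at home, so by Lemma 1(a) he never cooperates in any game. Suppose that holders of $F_{B,j-1}$ never cooperate in $B$. At home, a holder of $F_{B,j}$ then has at most $k$ cooperating teammates in $B$. By Property 3 his expected loss is at least $\ell_B(\beta)$, which exceeds his stake by (3). By induction, holders of $F_{B,J}$ never cooperate in $B$.

Next, suppose that holders of $S_{r-1}$ never cooperate in $B_1,\dots,B_{r-1}$. At home, a holder of $S_r$ has at most $n-1-k$ cooperating teammates in those games, and at most $k$ in $B_r$. Both bounds are uniformly distributed on $\{0,\dots,n-1\}$. His expected loss in each such game $B$ is therefore at least $\bar\ell_B$, which exceeds his stake by (4). The claim follows by induction.

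*Claim B. Prescribe that $D$ never cooperates, that $F_{B,j}$ cooperates in exactly $G_1,\dots,G_j$, and that $H$ and each $S_r$ cooperate in exactly the good games. With suitable continuations after the home lotteries, these prescriptions satisfy the inequality in Lemma 1.*

After the home lottery of $H$, let the team cooperate in all games. The stake $\delta y^*$ then exceeds the loss, which is at most $d_{\mathcal G}$. After the home lottery of each later notice, choose a continuation that gives its holder nearly the stake $x$ he was offered.

At home, a holder of $F_{B,j}$ has expected loss $\ell_{G_j}(\beta)<x$ in $G_j$, since exactly the holders of $H$ cooperate. In $G_i$ with $i<j$, all his teammates cooperate, and his loss is $d_{G_i}\le d_{G_j}\le\ell_{G_j}(\beta)<x$. At home, all teammates of a holder of $S_r$ with $r\ge2$ cooperate in every good game, so his loss is at most $d_{\mathcal G}<x$. This proves the claim.

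*Claim C. Suppose that in every equilibrium, whatever the current actions, each member's expected stake on the ladder is below $\min_B\bar\ell_B$. Then nobody cooperates in a bad game in any ladder state.*

Consider a holder of the number $m\ge n$. He knows that the ladder was run, and his position $j=m-b$ is uniform on $\{\max(1,m-M+1),\dots,n\}$. The $j-1$ members below him hold $S$ or smaller numbers. By Claim A and induction on $m$, they do not cooperate in $B$. His loss is thus at least $\ell_B(n-j)$.

This bound is nondecreasing in $j$, so its average over an upper interval of positions is at least $\bar\ell_B$. By Lemma 1(a), he does not cooperate.

**Step 4: the deadline.** Let
$$s=\frac{d_{\mathcal G}}{\delta(u+d_{\mathcal G})},$$
which is at most one by condition 2. For $\zeta\in(0,1)$, put $\theta=(1-\zeta)s$ and define $v$ by
$$v=\zeta\delta y^*+\theta\delta(u+v). \tag{5}$$
Then $v-d_{\mathcal G}=\zeta(\delta y^*-d_{\mathcal G})/(1-\theta\delta)$, which is positive and tends to zero with $\zeta$. Take $\zeta$ small enough that $v<\delta y^*$ and $\chi v<\min_B\bar\ell_B$.

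The design consists of $z^*$ and confidential stages $1,\dots,T$. New teams start at stage 1.

- After the ladder at stage $\tau<T$, the team moves to $z^*$ with probability $\zeta$ and to stage $\tau+1$ with probability $\theta$. Otherwise it is reshuffled.
- After the ladder at stage $T$, the team moves to $z^*$ with probability $v/(\delta y^*)$. Otherwise it is reshuffled.

Fix $\zeta$ and $T$. Let $o(1)$ denote terms that vanish as $\varepsilon\to0$, uniformly over equilibria. We prove the following by backward induction on $\tau$.

(a) In every equilibrium, nobody cooperates in a bad game in a ladder state of stage $\tau$.

(b) $Z(\tau)\le\chi(u+v)+o(1)$.

(c) Some equilibrium from stage $\tau$ pays each member at least $u+v-o(1)$.

On the ladder at stage $T$, the expectation of $\delta Z(z')$ is at most $\chi v$. At stage $\tau<T$, by (b) for $\tau+1$ and by (5), it is at most
$$\zeta\delta\chi y^*+\theta\delta\chi(u+v)+o(1)=\chi v+o(1).$$
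This bounds every member's expected stake, so Claim C gives (a). The current period then contributes at most $\chi u+o(1)$ to the score, which gives (b).

For (c), use the prescriptions of Claim B, and let holders of numbers cooperate in exactly the good games. After the ladder, continue with full cooperation at $z^*$, or with the equilibrium in (c) for stage $\tau+1$. By (5), each member's expected stake on the ladder is at least $v-o(1)>d_{\mathcal G}$. All members cooperate in good games there, so the loss is at most $d_{\mathcal G}$. Lemma 1(b) gives (c). In the symmetric class $\hat y=y^*$, and this equilibrium is symmetric.

**Step 5: the miss rate.** Take any equilibrium. Let $e_{G,\tau}$ be the probability that someone fails to cooperate, given that the team is at stage $\tau$ and $G$ arrives. Stage $\tau$ is reached with probability $\theta^{\tau-1}+o(1)$.

By (a), Property 2, the bound $y^*$ on average payoffs at $z^*$, and (5), the members' average payoff is at most
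$$u+v-\sum_{\tau=1}^T(\delta\theta)^{\tau-1}\sum_{G\in\mathcal G}p_Gc_Ge_{G,\tau}+o(1).$$
Suppose that the equilibrium is at least as good for the team as the one in (c), as every player-optimal equilibrium is. Then each $e_{G,\tau}$ is $o(1)$. Together with (a), this shows that the expected number of misses in the confidential stages is $o(1)$.

Let $L=\sum_{\tau=1}^T\theta^{\tau-1}$. The expected lifetime is at least $L-o(1)$. The probability of reaching $z^*$ is at most
$$\zeta L+\theta^{T-1}+o(1)\le(\zeta+1/T)L+o(1),$$
and a team stays there for $1/(1-s^*)$ periods on average. The miss rate is therefore at most
$$\frac{\zeta+1/T}{1-s^*}+o(1).$$
Since $s^*$ was fixed first, we can make this arbitrarily small by taking $\zeta$ small, $T$ large, and then $\varepsilon$ small. ∎

### Proof of Theorem 2(ii)

Let $B$ be easier than $G$. Fix a design and a player-optimal equilibrium. For a history $h$ on the path at the start of a period, let $e(h)$ be the expected discounted number of misses from $h$ on. Let $W(h)$ be the expected stake that each member would have if there were no misses after the current period. It does not depend on which game arrives now.

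Given that $g$ arrives at $h$, the expected discounted number of misses is at most $e(h)/p_g$. So, given that $B$ arrives, each member's payoff is at most $W(h)+Re(h)/p_B$.

Now let the team respond to $B$ at $h$ exactly as it responds to $G$, with the same actions on the same notices and the same continuation in every state. Stakes are as in $G$ and losses are no larger. By Lemma 1, this gives an equilibrium from $h$. Given that $B$ arrives, it pays each member at least $c_B+W(h)-Re(h)/p_G$.

Put $\kappa=c_B/(R/p_B+R/p_G)$. If $e(h)<\kappa$, every member strictly gains from the change. Stakes at the histories leading to $h$ then rise. Applying Lemma 1(b) backward along those histories yields an equilibrium with a higher total payoff, a contradiction.

Hence $e(h)\ge\kappa$ at every history on the path. When we sum $e(h)$ over the team's life and take expectations, each miss receives total weight at most $1/(1-\delta)$. The miss rate is therefore at least $(1-\delta)\kappa$. ∎

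### Proof of Theorem 3

If $\ell_B(0)\le\ell_G(0)$, then $B$ is easier than $G$ and Theorem 2(ii) applies.

Suppose that $\ell_B(0)>\ell_G(0)$, and consider either pure or mixed strategies. Patience gives conditions 1 and 2. Moreover, $\bar\ell_B>\ell_G(0)/2>d_G$. We use Steps 1–3 above, and change the stage that follows the deadline.

Let $y^\circ=U+d_G$ and $s^\circ=d_G/(\delta y^\circ)$, which is below one by (1). Stage $z^\circ$ has a single notice. It returns to $z^\circ$ with probability $s^\circ$ and otherwise reshuffles the team. Cooperation in both games is an equilibrium there, with expected stake $d_G$ and payoff $y^\circ=U/(1-\delta s^\circ)$.

We claim that no equilibrium at $z^\circ$ pays either member more than $y^\circ$. Let $Z^\circ$ be the supremum of individual payoffs there. Total payoffs are at most $2y^\circ$ and individual payoffs are nonnegative. So no expected stake exceeds $2d_G$, which is below $\ell_g(0)$ in both games.

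Thus, if one member chooses $N$ for sure in game $g$, the other does too, and each earns at most $\delta s^\circ Z^\circ$. Otherwise both cooperate with positive probability, and each earns his payoff from cooperating, which is at most $c_g+\delta s^\circ Z^\circ$. Hence $Z^\circ\le U+\delta s^\circ Z^\circ$, which proves the claim.

Use the design of Step 4, with $v$ defined by (5), except that the ladder at stage $T$ leads to $z^\circ$ with probability $v/(\delta y^\circ)$ and to reshuffling otherwise. This probability is below one for small $\zeta$. Let $X_\tau$ be the supremum of a member's expected stake on the ladder at stage $\tau$. By the claim, $X_T=v$.

Suppose that $X_\tau\le d_G+\eta<\bar\ell_B$. By Claim C, nobody cooperates in $B$ on the ladder. In $G$, a holder of a number who cooperates with positive probability must believe that his partner chooses $N$ with probability at most
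$$\frac{\eta}{\ell_G(0)-d_G}\le\frac{\eta}{d_G}.$$
A member earns more than $c_G$ only by choosing $N$ against a cooperating partner, in which case he earns $c_G+d_G$. This has probability at most $\eta/d_G+o(1)$. His payoff from stage $\tau$ is therefore at most $u+d_G+2\eta+o(1)$. Since $s\delta(u+d_G)=d_G$, it follows that
$$X_{\tau-1}\le d_G+2\eta+\zeta\delta\hat y+o(1).$$

Fix $T$. As $\zeta\to0$, we have $v\to d_G$. Iterating the last inequality shows that $X_\tau<\bar\ell_B$ for all $\tau$, once $\zeta$ and then $\varepsilon$ are small enough. So statement (a) of Step 4 holds.

Statement (c) and Step 5 apply as before, with full cooperation at $z^\circ$ after the deadline. They bound the miss rate by
$$\frac{\zeta}{1-s^*}+\frac{1}{T(1-s^\circ)}+o(1).$$
Taking $T$ large, then $\zeta$ small, and then $\varepsilon$ small completes the proof. ∎
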